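\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\setm}{\setminus}
\newcommand{\subs}{\subset}
\newcommand{\lin}{\operatorname{L}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\cf}{\operatorname{cf}}

\title[$\sigma$-compact tightness]{Hausdorff spaces of $\sigma$-compact tightness are countably tight}
\author{Claude}
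\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A space is \textbf{$\kappa$-compact} if it is the union of at most $\kappa$ compact sets.
The \textbf{hereditary $k$-tightness} $t_k^*(X)$ of a space $X$ is the least infinite $\kappa$ such that,
for every $A\subs X$, each point of $\overline A$ lies in the closure of a $\kappa$-compact subset of $A$.
Likewise, $\delta_k(X)$ is the least infinite $\kappa$ such that every dense subspace of $X$ has a dense
$\kappa$-compact subset. With sets of size at most $\kappa$ in place of $\kappa$-compact sets, these definitions
give the tightness $t(X)$ and the cardinal function $\delta(X)$.

Arhangel'skii and Stavrova asked in 1993 whether $t_k^*(X)=\omega$ implies $t(X)=\omega$, and
Dow and Juh\'asz asked whether $\delta_k(X)<\delta(X)$ can happen for a regular space.
We settle both problems in ZFC, for all cardinals.

\smallskip

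THEOREM A. Every Hausdorff space $X$ satisfies $t_k^*(X)=t(X)$.

\smallskip

THEOREM B. Every Hausdorff space $X$ satisfies $\delta_k(X)=\delta(X)$. Hence $\delta_k(X)=\pi(X)$
if $X$ is also compact.

\smallskip

Both results remain true for a much wider class than that of $\kappa$-compact sets. For $\kappa=\omega$
this class contains all Lindel\"of $\Sigma$-spaces and all countably compact spaces.
\end{abstract}

\maketitle

\section{Introduction}

Except in Example \ref{ex:t1}, ``space'' means Hausdorff space. The letter $\kappa$ stands for an
infinite cardinal, and all cardinal functions take infinite values. Our notation for them follows \cite{Ju}.
Thus $d(X)$, $\pi(X)$ and $\lin(X)$ are the density, the $\pi$-weight and the Lindel\"of number of $X$,
while $t(x,X)$ and $\psi(x,X)$ are the tightness and the pseudocharacter of $X$ at the point $x$.
We write $\delta(X)$ for the supremum of the densities of the dense subspaces of $X$.
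A union of at most $\kappa$ compact sets is called $\kappa$-compact.

We are interested in what happens to $t(X)$ and $\delta(X)$ if we count compact sets instead of points.
The first of the following two functions comes from \cite{AS}, the second from \cite{DJ}.

\begin{definition}\label{df:k}
Let $X$ be a space.
\begin{enumerate}[(i)]
\item $t_k^*(X)$ is the least $\kappa$ such that whenever $A\subs X$ and $x\in\overline A$, there is
a $\kappa$-compact $B\subs A$ with $x\in \overline B$. If $t_k^*(X)=\omega$ then $X$ has
\textbf{$\sigma$-compact tightness}.
\item $\delta_k(X)$ is the least $\kappa$ such that every dense subspace of $X$ has a dense
$\kappa$-compact subset. If $\delta_k(X)=\omega$ then $X$ is \textbf{densely $k$-separable}.
\end{enumerate}
\end{definition}

Arhangel'skii and Stavrova \cite{AS} proved that $t_k^*(X)=t(X)$ for compact $X$, and asked whether
$\sigma$-compact tightness implies countable tightness in general. Dow and Moore obtained partial results
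in \cite{DM}. Juh\'asz and van Mill \cite{JvM} proved the implication for those spaces in which the sets $B$
of (i) can also be chosen hereditarily Lindel\"of. As far as we know, the problem has remained open even for
Tychonov spaces.

As for density, Dow and Juh\'asz \cite{DJ} showed that densely $k$-separable compact spaces have countable
$\pi$-weight. Question 1 of their paper asks if there is a regular space with $\delta_k(X)<\delta(X)$.

We shall prove that neither function differs from its classical counterpart. The proof needs only the following
property of $\kappa$-compact spaces, which is modeled on the $\Sigma$-spaces of Nagami \cite{Na}.

\begin{definition}\label{df:sigma}
A space $Y$ is a \textbf{$\Sigma_\kappa$-space} if there are a cover $\mc C$ of $Y$ by countably compact
subspaces and a family $\mc N$ of at most $\kappa$ subsets of $Y$ such that, whenever $C\in\mc C$ and
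$U\supset C$ is open, some $N\in\mc N$ satisfies $C\subs N\subs U$. We call $\mc C$ and $\mc N$
\textbf{witnesses} for $Y$.

The functions $t_\Sigma(X)$ and $\delta_\Sigma(X)$ are obtained by writing ``$\Sigma_\kappa$-subspace''
for ``$\kappa$-compact subset'' in Definition \ref{df:k}.
\end{definition}

Every Lindel\"of $\Sigma$-space is a $\Sigma_\omega$-space. A union of at most $\kappa$ countably compact
sets is a $\Sigma_\kappa$-space, as we may take $\mc N=\mc C$. Therefore
\begin{equation}\label{eq:trivial}
t_\Sigma(X)\le t_k^*(X)\le t(X)\qquad\text{and}\qquad \delta_\Sigma(X)\le\delta_k(X)\le\delta(X).
\end{equation}

\begin{fact}\label{f:closed}
A closed subspace $F$ of a $\Sigma_\kappa$-space $Y$ is a $\Sigma_\kappa$-space.
\end{fact}

Indeed, the traces on $F$ of witnesses for $Y$ are witnesses for $F$, because $C\cap F\subs U$
means that $C\subs U\cup(Y\setm F)$.

A well-ordering $\prec$ \textbf{left-separates} a space if no point is in the closure of the set of its
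predecessors. Equivalently, every $\prec$-initial segment is closed. This property passes to subspaces.
The first two parts of the next proposition are well known, cf.\ \cite{Ju} and \cite{GJ}.

\begin{proposition}\label{pr:ls}
\begin{enumerate}[(a)]
\item If $\prec$ is any well-ordering of a space $A$, then $A$ has a dense subspace that is left-separated by $\prec$.
\item Every countably compact left-separated space is compact.
\item If $K$ and $P$ are left-separated $\Sigma_\kappa$-spaces then $\lin(K\times P)\le\kappa$.
In particular, $\lin(K)\le\kappa$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take the set of the $\prec$-least elements of the non-empty open subsets of $A$.

\smallskip\noindent
(b) Suppose that the open cover $\mc U$ has no finite subcover. By recursion, let $x_n$ be the least point
outside $\bigcup_{i<n}U_i$, and choose $U_n\in\mc U$ containing $x_n$. The initial segment
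$I=\{y:\exists n\ (y\preceq x_n)\}$ is closed and is covered by the sets $U_n$. A cluster point of the
sequence $\langle x_n:n<\omega\rangle$ lies in $I$, hence in some $U_n$. This is impossible, since
$x_m\notin U_n$ for $m>n$.

\smallskip\noindent
(c) Let $\mc C,\mc N$ and $\mc C',\mc N'$ be witnesses for $K$ and $P$, and let $\mc U$ be an open cover of
$K\times P$. If $C\in\mc C$ and $C'\in\mc C'$ then $C\times C'$ is compact by (b), so it is included in the union
$O$ of finitely many members of $\mc U$. By compactness again, there are open sets $U\supset C$ and $U'\supset C'$ with
$U\times U'\subs O$. Hence $C\times C'\subs N\times N'\subs O$ for some $N\in\mc N$ and $N'\in\mc N'$.
So $K\times P$ is the union of at most $\kappa$ sets, each covered by finitely many members of $\mc U$.
\end{proof}

Our approach has points of contact with the work of Juh\'asz, Soukup and Szentmikl\'ossy \cite{JSSz} on continuous
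images of small weight. They study such images through small families of open sets, asking which sets these
families split and which fibers they leave unsplit. In Section 6 of \cite{JSSz} a transfinite process of splitting
produces $G_\delta$-sets, and these are trimmed to a left-separated family with dense union. A compact subset
of the union then meets only countably many of the pieces, by a theorem of \cite{DM}, where left-separated
families of $G_\delta$-sets were first applied to the problem.

Our construction in Section \ref{sc:thin} is similar, with two differences. Our fibers are taken around points of large
pseudocharacter, so no compactness assumption on the whole space is required. Moreover, we bound the number of pieces
met by a compact set with the help of a second compact set, which a coloring keeps disjoint from the first.

\section{Fibers of small families in left-separated spaces}

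This section contains two results on the pseudocharacter in left-separated $\Sigma_\kappa$-spaces.
The first says that such a space is small if all its points have small pseudocharacter. For compact spaces and
$\mu=\omega_1$ this appears in Section 2 of \cite{DJ}, where it is deduced from the theorem of Gerlits and Juh\'asz
\cite{GJ} that left-separated compact spaces are scattered. We use a closing-off argument instead.

\begin{lemma}\label{lm:size}
Let $Y$ be a left-separated $\Sigma_\kappa$-space and let $\mu>\kappa$ be regular. If $\psi(y,Y)<\mu$ for all
$y\in Y$, then $|Y|<\mu$.
\end{lemma}

\begin{proof}
Suppose that $|Y|\ge\mu$. By Fact \ref{f:closed} we may pass to an initial segment, so we assume that
$Y=\{y_\alpha:\alpha<\mu\}$ is enumerated without repetitions and that $Y_\gamma=\{y_\alpha:\alpha<\gamma\}$ is closed
for every $\gamma<\mu$. Fix witnesses $\mc C$ and $\mc N$ for $Y$. For each $\alpha<\mu$ fix a family $\mc U_\alpha$
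of fewer than $\mu$ open sets with intersection $\{y_\alpha\}$.

For $\gamma<\mu$ let $\mc R_\gamma$ consist of all non-empty sets of the form $N\setm\bigcup\mc W$, where
$N\in\mc N$ and $\mc W$ is a finite subfamily of $\bigcup_{\alpha<\gamma}\mc U_\alpha$.
Since $\mu>\kappa$ is regular, we have $|\mc R_\gamma|<\mu$, and we can choose
$\gamma_0<\gamma_1<\cdots<\mu$ so that each member of $\mc R_{\gamma_n}$ meets $Y_{\gamma_{n+1}}$.
Then $\gamma=\sup_n\gamma_n$ is less than $\mu$, and each member of $\mc R_\gamma$ meets $Y_\gamma$.

Take $C\in\mc C$ with $y_\gamma\in C$. By Proposition \ref{pr:ls}(b) the set $C\cap Y_\gamma$ is compact.
So it is covered by a finite family $\mc W\subs\bigcup_{\alpha<\gamma}\mc U_\alpha$ with $y_\gamma\notin\bigcup\mc W$.
There is $N\in\mc N$ such that
\[
C\subs N\subs\bigcup\mc W\cup(Y\setm Y_\gamma).
\]
The set $N\setm\bigcup\mc W$ contains $y_\gamma$, so it belongs to $\mc R_\gamma$. But it misses $Y_\gamma$,
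a contradiction.
\end{proof}

The second result concerns the points of large pseudocharacter.

\begin{definition}
Let $\mc V$ be a family of open subsets of a space $Y$ and let $p\in Y$. The \textbf{fiber} of $\mc V$ at $p$ is
the closed set
\[
F(p,\mc V)=\{y\in Y: y\in\overline V\text{ whenever }p\in V\in\mc V\}.
\]
\end{definition}

To explain the name, let $f$ be a continuous map defined on $Y$ and let $\mc V$ be the pull-back of a base of
its range. Then $F(p,\mc V)=f^{-1}(f(p))$. That a family smaller than the pseudocharacter of a point must leave a
large fiber there was used for $\omega^*$ in Section 5 of \cite{JSSz}. In our setting the point can even be approached
by a small subset of its fiber.

\begin{lemma}\label{lm:fiber}
Let $Y$ be a left-separated $\Sigma_\kappa$-space, let $p\in Y$, and let $\mc V$ be a family of open sets with
$|\mc V|+\kappa<\psi(p,Y)$. Then there is a set $Q\subs F(p,\mc V)\setm\{p\}$ such that $|Q|\le\kappa$ and
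$p\in\overline Q$.
\end{lemma}

\begin{proof}
Put $F=F(p,\mc V)$. Since $F$ includes the intersection of at most $|\mc V|$ open neighborhoods of $p$, we have
$\psi(p,Y)\le|\mc V|+\psi(p,F)$. Hence $\psi(p,F)>\kappa$. From now on we work in the space $F$, for which
we fix witnesses $\mc C$ and $\mc N$ by Fact \ref{f:closed}.

Let $\mc N_0=\{N\in\mc N: p\notin\overline{N\setm\{p\}}\}$. As $\psi(p,F)>\kappa$, the closed sets
$\overline{N\setm\{p\}}$ with $N\in\mc N_0$ do not cover $F\setm\{p\}$. So there is a point $x\in F\setm\{p\}$ that
belongs to no member of $\mc N_0$. Choose $C\in\mc C$ with $x\in C$, and put $\mc N_1=\{N\in\mc N:C\subs N\}$.
Then $\mc N_0\cap\mc N_1=\emptyset$, that is,
\begin{equation}\label{eq:acc}
p\in\overline{N\setm\{p\}}\quad\text{for all }N\in\mc N_1.
\end{equation}

If $p$ is in the closure of a countable subset of $C\setm\{p\}$, that subset can serve as $Q$. Otherwise
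$C\setm\{p\}$ is countably compact, and so it is compact by Proposition \ref{pr:ls}(b). Thus $p$ has an open
neighborhood $U$ whose closure misses $C\setm\{p\}$. Using \eqref{eq:acc}, pick
$q_N\in (U\cap N)\setm\{p\}$ for each $N\in\mc N_1$, and let $Q=\{q_N:N\in\mc N_1\}$.

If $W$ is an open neighborhood of $p$ then the open set $W\cup(F\setm\overline U)$ includes $C$, hence it includes
some $N\in\mc N_1$. Since $q_N\in U$, we get $q_N\in W$. Therefore $p\in\overline Q$.
\end{proof}

\section{Splitting, coloring, and thin sets}\label{sc:thin}

Here we construct sets that have large closures but only small $\Sigma_\kappa$-subspaces.

\begin{definition}
A space $Z$ is \textbf{$\kappa$-thin} if every $\Sigma_\kappa$-subspace of $Z$ has cardinality at most $\kappa$.
\end{definition}

We are going to apply Lemma \ref{lm:fiber} at one point after another, to larger and larger families. For this the
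points must be listed so that each of them has fewer predecessors than its pseudocharacter.
Such a list will come from the next lemma, a variant of the familiar fact that a nowhere stationary set of
cardinals carries an injective regressive function.

\begin{lemma}\label{lm:order}
Let $h$ assign a cardinal $h(s)>\kappa$ to each element $s$ of a set $S$. Assume that
\[
|\{s\in S:h(s)<\mu\}|<\mu\quad\text{for every regular }\mu>\kappa.
\]
Then there is an injection $e$ of $S$ into the ordinals with $e(s)<h(s)$ for all $s\in S$.
\end{lemma}

\begin{proof}
Call $R\subs S$ good if it admits such an injection. All sums and products in this proof are ordinal operations.
If $e$ and $e'$ show that two disjoint sets are good, then $s\mapsto 2\cdot e(s)$ and $s\mapsto 2\cdot e'(s)+1$
together show that their union is good. As subsets of good sets are good, so are all finite unions of good sets.

We prove that every $R\subs S$ is good, by induction on $\theta=|R|$. Any injection into $\theta$ shows that
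$\{s\in R:h(s)\ge\theta\}$ is good, so it is enough to deal with $R'=\{s\in R:h(s)<\theta\}$.
If $\theta\le\kappa$ then $R'$ is empty. If $\theta>\kappa$ is regular then $|R'|<\theta$, and the inductive
hypothesis applies.

Let $\theta>\kappa$ be singular and put $\varrho=\cf(\theta)$. Fix a continuous, strictly increasing sequence of
cardinals $\langle\theta_i:i<\varrho\rangle$ with supremum $\theta$ and with $\theta_0>\max(\varrho,\kappa)$. The set
$R_i=\{s\in R:h(s)<\theta_{i+1}\}$ has size at most $\theta_{i+1}$, by our assumption for $\mu=\theta_{i+1}^+$.
Hence some injection $e_i$ shows that $R_i$ is good. For $s\in R'\setm R_0$ let $i(s)$ be the unique $i<\varrho$ with
$\theta_i\le h(s)<\theta_{i+1}$. We divide $R'\setm R_0$ into two parts.

On the part where $h(s)=\theta_{i(s)}$ we use the map
\[
s\mapsto\varrho\cdot e_{i(s)}(s)+i(s).
\]
It is injective by the uniqueness of ordinal division. Its value at $s$ is below the cardinal $h(s)$ because both
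$\varrho$ and $e_{i(s)}(s)$ are. On the part where $h(s)>\theta_{i(s)}$ we use the map
\[
s\mapsto\theta_{i(s)}+e_{i(s)}(s).
\]
Its value at $s$ lies in the interval $[\theta_{i(s)},h(s))$, so it determines $i(s)$ and then $s$.
Thus $R'$ is the union of three good sets.
\end{proof}

The next theorem is the heart of the paper. In its proof we attach to each point $p_\alpha$ a small set $Q_\alpha$
that accumulates to it. Long sequences taken from the sets $Q_\alpha$ will follow the corresponding
points $p_\alpha$, much as in an Alexandroff duplicate.

\begin{theorem}\label{tm:thin}
Let $Y$ be a left-separated $\Sigma_\kappa$-space, and let $T=\{p_\alpha:\alpha<\eta\}\subs Y$ be such that
for all $\alpha<\eta$ we have
\[
p_\alpha\notin\overline{\{p_\beta:\beta<\alpha\}}\qquad\text{and}\qquad|\alpha|+\kappa<\psi(p_\alpha,Y).
\]
Then there is a partition $T=T_0\cup T_1$ such that, for $i<2$, every $\Sigma_\kappa$-subspace of $T_i$ is included in
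the closure of a $\kappa$-thin subspace of $Y$.
\end{theorem}

\begin{proof}
For any two distinct points $y,z\in Y$ fix disjoint open sets $V(y,z)\ni y$ and $V(z,y)\ni z$.
We define sets $Q_\alpha\subs Y$ of size at most $\kappa$ by recursion on $\alpha<\eta$. At stage $\alpha$ put
\[
E_\alpha=\{p_\beta:\beta\le\alpha\}\cup\bigcup_{\beta<\alpha}Q_\beta,\qquad
\mc V_\alpha=\{V(y,z):y,z\in E_\alpha,\ y\ne z\}.
\]
In the language of \cite{JSSz}, the family $\mc V_\alpha$ $T_2$-splits the two-element subsets of $E_\alpha$.
Since $|\mc V_\alpha|\le|\alpha|+\kappa$, Lemma \ref{lm:fiber} provides a set
\[
Q_\alpha\subs F(p_\alpha,\mc V_\alpha)\setm\{p_\alpha\}\quad\text{with}\quad|Q_\alpha|\le\kappa
\quad\text{and}\quad p_\alpha\in\overline{Q_\alpha}.
\]
The closure of $V(z,y)$ misses $V(y,z)$. So, by the definition of the fiber, for distinct $y,z\in E_\alpha$ we have
\begin{equation}\label{eq:follow}
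p_\alpha\in V(z,y)\ \Longrightarrow\ Q_\alpha\cap V(y,z)=\emptyset.
\end{equation}

Taking $z=p_\alpha$ in \eqref{eq:follow}, and recalling that $p_\alpha\notin Q_\alpha$, we get
$Q_\alpha\cap E_\alpha=\emptyset$. Thus the sets $Q_\alpha$ are pairwise disjoint, and $p_\alpha\in Q_\beta$ is
possible only if $\beta<\alpha$. This allows us to define a coloring $c:\eta\to2$ by recursion:
\[
c(\alpha)=\begin{cases}1-c(\beta)&\text{if }p_\alpha\in Q_\beta,\\
0&\text{if $p_\alpha$ belongs to none of the sets }Q_\beta.\end{cases}
\]
Let $T_i=\{p_\alpha:c(\alpha)=i\}$. Then $Q_\beta\cap T_i=\emptyset$ whenever $c(\beta)=i$.

Now let $P$ be a $\Sigma_\kappa$-subspace of $T_i$ and put $J=\{\alpha<\eta:p_\alpha\in P\}$. Define
\[
Z_\alpha=Q_\alpha\setm\overline{\bigcup\{Q_\beta:\beta\in J\cap\alpha\}}\quad\text{for }\alpha\in J,
\qquad Z=\bigcup_{\alpha\in J}Z_\alpha.
\]
The choice of the coloring gives $Z\cap P=\emptyset$. On the other hand, $P\subs\overline Z$. Indeed, an open set $U$
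that meets $P$ also meets $Q_\alpha$ for some $\alpha\in J$, and for the least such $\alpha$ we have
$U\cap Q_\alpha\subs Z_\alpha$.

It remains to check that $Z$ is $\kappa$-thin. Suppose that $K$ is a $\Sigma_\kappa$-subspace of $Z$ with $|K|>\kappa$.
As $|Z_\alpha|\le\kappa$ for each $\alpha$, there are a strictly increasing sequence
$\langle\alpha_\xi:\xi<\kappa^+\rangle$ in $J$ and points $x_\xi\in K\cap Z_{\alpha_\xi}$. Both $K$ and $P$ are
left-separated, being subspaces of $Y$, so $\lin(K\times P)\le\kappa$ by Proposition \ref{pr:ls}(c). Hence there is a
point $\langle y,z\rangle\in K\times P$ every neighborhood of which contains $\langle x_\xi,p_{\alpha_\xi}\rangle$ for
unboundedly many $\xi<\kappa^+$. Note that $y\ne z$, because $K\cap P=\emptyset$.

Let $\zeta=\sup_{\xi<\kappa^+}\alpha_\xi$, and take $\beta,\gamma\in J$ with $y\in Z_\beta$ and $z=p_\gamma$.
The point $y$ is in the closure of $\bigcup\{Q_\alpha:\alpha\in J\cap\zeta\}$, so $\beta<\zeta$ by the definition of
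$Z_\beta$. Similarly, $z$ is in the closure of $\{p_\alpha:\alpha<\zeta\}$, so $\gamma<\zeta$.
Consequently we can choose $\xi<\kappa^+$ such that $\alpha_\xi>\max(\beta,\gamma)$ and
\[
\langle x_\xi,p_{\alpha_\xi}\rangle\in V(y,z)\times V(z,y).
\]
But $y,z\in E_{\alpha_\xi}$ and $x_\xi\in Q_{\alpha_\xi}$, and this contradicts \eqref{eq:follow}.
\end{proof}

\section{Closed ideals and tightness}

In this section we prove Theorem A. It is a special case of a result about ideals which will also give
Theorem B.

\begin{definition}
A \textbf{closed ideal} on a space $X$ is a non-empty family $\mc I$ of subsets of $X$ that is closed under
taking subsets, finite unions and closures. The subsets of $X$ that are not in $\mc I$ are called \textbf{positive}.
\end{definition}

Observe that if the closure of $Z$ includes a positive set then $Z$ is positive. In particular, dense subsets of
positive sets are positive. So, just as in \cite{JvM}, we can always move to left-separated subspaces.

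\begin{theorem}\label{tm:ideal}
Let $\mc I$ be a closed ideal on a space $X$. If every positive set has a positive $\Sigma_\kappa$-subspace, then every
positive set has a positive subset of cardinality at most $\kappa$.
\end{theorem}

\begin{proof}
Suppose that $A$ is positive but all its subsets of size at most $\kappa$ are in $\mc I$. By the hypothesis of the theorem,
\begin{equation}\label{eq:null}
\text{every $\kappa$-thin subspace of $A$ belongs to }\mc I.
\end{equation}
By Proposition \ref{pr:ls}(a), $A$ has a dense left-separated subspace, and this in turn has a positive
$\Sigma_\kappa$-subspace $Y$. For $y\in Y$ put $h(y)=\psi(y,Y)$.

Pseudocharacters do not increase when we pass to a subspace. Hence Lemma \ref{lm:size}, with $\mu=\kappa^+$, shows that
$\{y\in Y:h(y)\le\kappa\}$ is $\kappa$-thin. By \eqref{eq:null}, the set $Y'=\{y\in Y:h(y)>\kappa\}$ is positive.

Fix a well-ordering $\prec$ of $Y'$ such that $h(x)<h(y)$ implies $x\prec y$. Using Proposition \ref{pr:ls}(a) and the
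hypothesis again, we find a positive $\Sigma_\kappa$-subspace $S$ of $Y'$ that is left-separated by $\prec$.
If $\mu>\kappa$ is regular then $\{s\in S:h(s)<\mu\}$ is a $\prec$-initial segment of $S$, so it is closed in $S$.
By Fact \ref{f:closed} and Lemma \ref{lm:size}, it has fewer than $\mu$ elements.
Thus Lemma \ref{lm:order} yields an injection $e$ of $S$ into the ordinals with $e(s)<h(s)$ for all $s\in S$.

Now well-order $S$ according to the values of $e$. By Proposition \ref{pr:ls}(a) there is a dense, hence positive,
subset $T$ of $S$ that is left-separated by this new ordering. Let $T=\{p_\alpha:\alpha<\eta\}$ be its increasing
enumeration. Then $\alpha\le e(p_\alpha)<h(p_\alpha)$ and $\kappa<h(p_\alpha)$ for all $\alpha<\eta$, so
Theorem \ref{tm:thin} applies to $Y$ and $T$.

One of the two parts $T_0$ and $T_1$ given by that theorem is positive, and so it has a positive
$\Sigma_\kappa$-subspace $P$. There is a $\kappa$-thin $Z\subs Y$ with $P\subs\overline Z$.
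Then $Z$ is positive, contrary to \eqref{eq:null}.
\end{proof}

We obtain Theorem A in a pointwise form.

\begin{theorem}\label{tm:A}
Let $x$ be a point of a space $X$. Assume that every $A\subs X$ with $x\in\overline A$ has a $\Sigma_\kappa$-subspace $B$
with $x\in\overline B$. Then $t(x,X)\le\kappa$. Consequently, for every space $X$ we have
\[
t_\Sigma(X)=t_k^*(X)=t(X).
\]
In particular, every space of $\sigma$-compact tightness is countably tight.
\end{theorem}

\begin{proof}
Apply Theorem \ref{tm:ideal} to the closed ideal $\{A\subs X:x\notin\overline A\}$. This gives the first statement,
and with it $t(X)\le t_\Sigma(X)$. The rest follows from \eqref{eq:trivial}.
\end{proof}

Let us look at the limits of this result. First, the Hausdorff property cannot be dropped, either here or in Theorem B.

\begin{example}\label{ex:t1}
There is a $T_1$ space $X$ all of whose subspaces are compact, although $t(X)=d(X)=\omega_1$.
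\end{example}

\begin{proof}
Let $X=\omega_1\cup\{\infty\}$. The closed sets are $X$ and the sets $\alpha\cup F$, where $\alpha<\omega_1$ is zero or
a limit ordinal and $F\subs X$ is finite. Along a decreasing sequence of proper closed sets the ordinal $\alpha$ cannot
increase, so every such sequence is eventually constant. Hence all subspaces are compact.
The set $\omega_1$ is dense in $X$, while the closure of any countable subset of it is a countable set that omits $\infty$.
\end{proof}

Next, it matters that in Definition \ref{df:k}(i) each point of $\overline A$ is reached in a single step.
This is shown by a standard space.

\begin{example}
There is a Tychonov space $X$ of uncountable tightness in which a set is closed as soon as it includes the closures
of all its $\sigma$-compact subsets.
\end{example}

\begin{proof}
Let $Y$ be the set of points of finite support in $2^{\omega_1}$, let $p$ be the constant function $1$, and put
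$X=Y\cup\{p\}$. Then $Y$ is $\sigma$-compact and countably tight. The point $p$ is in the closure of $Y$, but not in
that of any countable subset of $Y$. If $A\subs X$ includes the closures of its $\sigma$-compact subsets, then $A\cap Y$
is closed in $Y$ and so is $\sigma$-compact. Hence $\overline{A\cap Y}\subs A$, and $A$ is closed.
\end{proof}

Finally, Lindel\"of $\Sigma$-subspaces cannot be replaced by Lindel\"of ones. Following \cite{JvM}, call a space
$\mc P$-tight if each point in the closure of a set $A$ is in the closure of a subset of $A$ with property $\mc P$.
Starting from Moore's L-space \cite{Mo}, Juh\'asz and van Mill \cite{JvM} constructed a Tychonov space that is
(hereditarily Lindel\"of)-tight but not countably tight. Their next question is not settled by our method,
which needs the Lindel\"of property of a product as well as Lemmas \ref{lm:size} and \ref{lm:fiber}.

\begin{problem}[\cite{JvM}]
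Is every Lindel\"of-tight Tychonov space (hereditarily Lindel\"of)-tight?
\end{problem}

\section{An application to dense subspaces}

To prove Theorem B we apply Theorem \ref{tm:ideal} to the ideal of nowhere dense sets.

\begin{theorem}\label{tm:B}
For every space $X$ we have $\delta_\Sigma(X)=\delta_k(X)=\delta(X)$. In particular, all dense subspaces of a
densely $k$-separable space are separable.
\end{theorem}

\begin{proof}
If $D$ is dense in $X$ then $\delta_\Sigma(D)\le\delta_\Sigma(X)$. In view of \eqref{eq:trivial}, it is therefore enough
to show that $\delta_\Sigma(X)\le\kappa$ implies $d(X)\le\kappa$ for every space $X$.

The nowhere dense subsets of $X$ form a closed ideal. We check that it satisfies the hypothesis of
Theorem \ref{tm:ideal}. Let $A$ be positive, so that $W=\inte\overline A$ is non-empty. The set
$(A\cap W)\cup(X\setm\overline W)$ is dense in $X$, hence it has a dense $\Sigma_\kappa$-subspace $B$.
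Then $B\cap\overline W=B\cap W$ is a subset of $A$, and it is a $\Sigma_\kappa$-space by Fact \ref{f:closed}.
It is positive because it is dense in $W$.

By Theorem \ref{tm:ideal}, every non-empty open set $U$ has a somewhere dense subset $E$ with $|E|\le\kappa$.
Then $U\cap\inte\overline E$ is a non-empty open subset of $U$ of density at most $\kappa$. So, if $\mc W$ is a maximal
disjoint family of non-empty open sets of density at most $\kappa$, then $\bigcup\mc W$ is dense in $X$.

By Proposition \ref{pr:ls}(a) and $\delta_\Sigma(X)\le\kappa$, the set $\bigcup\mc W$ has a dense left-separated
$\Sigma_\kappa$-subspace $K$. The disjoint family $\mc W$ covers $K$, and each of its members meets $K$. Hence
$|\mc W|\le\lin(K)\le\kappa$ by Proposition \ref{pr:ls}(c). It follows that $d(X)\le\kappa$.
\end{proof}

This answers Question 1 of \cite{DJ} in the negative. Again, Lindel\"of subspaces would not do,
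since an L-space is hereditarily Lindel\"of without being separable.

Juh\'asz and Shelah \cite{JSh} proved that $\delta(X)=\pi(X)$ for every compact space $X$. Together with
Theorem \ref{tm:B}, this extends the main result of \cite{DJ} from $\omega$ to all cardinals.

\begin{corollary}
Every compact space $X$ satisfies $\delta_\Sigma(X)=\delta_k(X)=\pi(X)$.
\end{corollary}

We end by returning to continuous images. It is shown in Section 6 of \cite{JSSz} that a densely $k$-separable
pseudocompact space without isolated points has a continuous map onto a metrizable compactum that is
nowhere constant, i.e.\ not constant on any non-empty open set. We can now see that an image of countable weight
exists without pseudocompactness.

\begin{corollary}
Every Tychonov space $X$ without isolated points has a nowhere constant continuous map onto a Tychonov space
of weight at most $\delta_k(X)$.
\end{corollary}

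\begin{proof}
Let $\kappa=\delta_k(X)$. By Theorem \ref{tm:B} there is a dense set $D\subs X$ with $|D|\le\kappa$. For each pair of
distinct points of $D$ choose a continuous function from $X$ to $[0,1]$ that separates them. The diagonal product
of these functions maps $X$ into a cube of weight at most $\kappa$ and is injective on $D$.
It is nowhere constant because every non-empty open set contains at least two points of $D$.
\end{proof}

\end{document}
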